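\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}

\begin{document}
\title{A uniform local limit theorem for the occupation counts of some time-nonhomogeneous Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite Markov chain have transition matrix $I+G/n$ at time $n$, where $G$ is a generator. Dietz and Sethuraman showed that its average occupation vector converges weakly to a nondegenerate law $\mu_G$. We strengthen this to a local limit theorem, for every irreducible $G$, which is uniform up to the boundary of the simplex. The probability of any vector of positive counts is given by the limit density, with a relative error that depends only on the smallest count and vanishes as that count grows.

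The error is explicit in terms of the spectrum of $G$, and its order is optimal for every $G$ with nonzero entries. For these $G$ we also find the density in closed form up to constant factors, and the exact exponent of convergence in total variation.
\end{abstract}

\section{Introduction and Results}

This article concerns finite Markov chains which move at time $n$ with probability of order $1/n$. Their occupation frequencies do not settle to constants. Instead, as Dietz and Sethuraman \cite{DS} proved following an example of Gantert \cite{Gantert}, the frequencies converge weakly to a law spread over the simplex. We ask how well this law predicts the probability of one given vector of counts, including the rare vectors near the boundary. A solvable case shows what to expect.

\begin{example}\label{ex}
Take two states, let $X_1=1$, and let the chain switch at step $n\ge2$ with probability $1/n$. By induction, the probability that $X_1,\dots,X_n$ has positive counts $(\gamma_1,\gamma_2)$ and ends at $i$ is $(\gamma_i-1_{\{i=1\}})/(n(n-1))$. The limit law predicts $\gamma_i/n^2$. For $i=1$ the ratio of the two is $\frac n{n-1}(1-1/\gamma_1)$. So the prediction is accurate far into the tail, say for $\gamma_1$ of order $\log n$, and it fails when $\gamma_1$ stays bounded.
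\end{example}

We show that this picture is general. The relative error of the prediction is governed by the smallest count alone (Theorem \ref{llt}), and we determine its order (Theorem \ref{opt}). Heuristically, a path which visits some state only $k$ times need not behave unusually until time of order $k$. By then the chain is close to its scaling limit, and has partly forgotten where it started.

The weak limit in \cite[Theorem 1.3]{DS} was obtained from moments, for generators with nonzero entries. Engl\"ander and Volkov \cite{EV} studied the two-state case further. Bouguet and Cloez \cite{BC} allowed irreducible generators and perturbed kernels. They identified the limit as the stationary law of a piecewise deterministic process and showed that it has a density. For smooth test functions, their bound gives the rate $n^{-v}$ for $v<\rho/(1+2\rho)$, where $\rho$ is the spectral gap. Dietz, Lippitt and Sethuraman \cite{DLS} gave a stick-breaking form of the limit on countable spaces. Its one-dimensional marginals are described in \cite{DLS,Herbach}. For the regularity of invariant densities of related switched linear systems, see \cite{BHLM,BB}.

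We know of no earlier local limit theorem for these chains with general $G$. The theory in \cite{DoS} concerns uniformly elliptic chains. The closest result is due to Pemmasani \cite{Pem}, who treats arrays of time-\emph{homogeneous} chains with matrix $I+(T/N)Q$, on compact subsets of faces and in a boundary layer. Like that work, we expand over the runs of a path, a device going back to Good \cite{Good}. In our setting the weight of a path depends on the times of its jumps, and we estimate the expansion by deforming paths. A simpler path surgery appears in Sections 5 and 6 of \cite{DS}.

We now fix notation. Let $\Sigma=\{1,\dots,m\}$ with $m\ge2$. A \emph{generator} is a matrix with nonnegative off-diagonal entries and zero row sums. Throughout, $G$ is an irreducible generator on $\Sigma$, $\nu$ is its stationary distribution, and $g_i=-G(i,i)$. As in \cite{DS}, $\G$ denotes the generators with no zero entry. Put $n_0=\lceil\max_ig_i\rceil$ and
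\[
P_n=I\quad(n\le n_0),\qquad P_n=I+G/n\quad(n>n_0).
\]
Under $\p_\pi$, the state $X_0$ has law $\pi$, and $P_n$ governs the step from $X_{n-1}$ to $X_n$. With $e_i$ the basis vectors, let
\[
N_n=\sum_{k=1}^ne_{X_k},\qquad Z_n=N_n/n .
\]
Then $Z_n$ lies in the simplex $\Delta_m$ of probability vectors. We write $|y|=\sum_k|y_k|$ and $y_*=\min_ky_k$, and $\one$ is the vector of ones. Inequalities between vectors hold coordinatewise. Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $G$ unless other data have been fixed.

The first result supplies the regularity of the limit that the local theorem needs.

\begin{theorem}\label{dens}
The weak limit of $(Z_n,X_n)$ has the form $f_i(x)\,dx_1\cdots dx_{m-1}$ on $\Delta_m\times\{i\}$, where $f_i$ is positive and real-analytic in the interior of $\Delta_m$. Moreover, $f_i(x')\le Cf_i(x)$ for all interior points with $x/2\le x'\le2x$.
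\end{theorem}

Thus $\mu_G$ has density $\sum_if_i$. For an eigenvalue $\lambda$ of $G$, let $d(\lambda)$ be the size of its largest Jordan block. Put $d^*(\lambda)=d(\lambda)$ if $\lambda\ne-1$, and $d^*(-1)=d(-1)+1$. With the convention $0^0=1$, define for $k\ge1$
\[
\eps(k)=\frac1k+\sum_{\lambda\ne0,\ \re\lambda\ge-1}k^{\re\lambda}(\log k)^{d^*(\lambda)-1},
\]
the sum being over eigenvalues. Note that $\eps(k)\to0$ and that $k\eps(k)$ is nondecreasing. Our main result is the following.

\begin{theorem}\label{llt}
Let $G$ be irreducible. For every $n$, every initial distribution $\pi$, every $i\in\Sigma$, and every integer vector $\gamma\ge\one$ with $|\gamma|=n$,
\begin{equation}\label{main}
\left|\frac{\p_\pi(N_n=\gamma,\ X_n=i)}{n^{1-m}f_i(\gamma/n)}-1\right|\le C\eps(\gamma_*).
\end{equation}
\end{theorem}

\begin{remark}
Let $\rho=\min_{\lambda\ne0}(-\re\lambda)$. Then $\eps(k)=1/k$ if $\rho>1$, and $\eps(k)\asymp k^{-\rho}$ if $\rho<1$ and $G$ is diagonalizable. For the two-state chain with switching probability $c/n$, the order is $1/k$, $(\log k)/k$ or $k^{-2c}$ according as $c>1/2$, $c=1/2$ or $c<1/2$. The ratio in (\ref{main}) tends to $1$ whenever $\gamma_*\to\infty$, however slowly. By Example \ref{ex}, this condition cannot be dropped. For arbitrary kernels with $n(P_n-I)\to G$, the local limit still holds on compact subsets of the interior (Proposition \ref{perturb}).
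\end{remark}

Let $\cE(k)$ be the supremum of the left side of (\ref{main}) over all $\pi$, $i$ and $\gamma$ with $\gamma_*\ge k$.

\begin{theorem}\label{opt}
For every irreducible $G$, we have $\cE(k)\ge c/k$. For every $G\in\G$, we have $\cE(k)\asymp\eps(k)$.
\end{theorem}

For a nonempty proper subset $B$ of $\Sigma$, let $G_B$ be the principal submatrix on $B$. Its Perron root, the eigenvalue of largest real part, is negative, and we denote it by $-\kappa(B)$.

\begin{remark}
The proof also gives $\cE\asymp\eps$ for an irreducible $G$ with zero entries, unless the eigenvalue which dominates $\eps$ is also an eigenvalue of a reducible matrix $G_{\Sigma\setminus\{k\}}$. In that exceptional case we do not know whether $\eps$ is always optimal.
\end{remark}

Remark 1.5 of \cite{DS} asks for the density. We have an exact expression only as a limit of series, see (\ref{h}) and (\ref{limit}). Up to constants, however, there is a closed form.

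\begin{theorem}\label{bdry}
Let $G\in\G$. For $x$ in the interior of $\Delta_m$, order the states so that $x_{\sigma_1}\ge\dots\ge x_{\sigma_m}$. Then, uniformly in $x$,
\[
f_i(x)\asymp\frac{x_i}{x_1\cdots x_m}\prod_{k=1}^{m-1}\Big(\frac{x_{\sigma_{k+1}}}{x_{\sigma_k}}\Big)^{\kappa(\{\sigma_1,\dots,\sigma_k\})}.
\]
\end{theorem}

In the Dirichlet case $G(i,j)=\theta_j$, $i\neq j$, of \cite[Theorem 1.4]{DS}, we have $\kappa(B)=\sum_{j\notin B}\theta_j$. The right side is then of order $x_i\prod_kx_k^{\theta_k-1}$, as it should be.

\begin{cor}\label{tv}
Let $G\in\G$ and $\kappa_*=\min_j\kappa(\Sigma\setminus\{j\})$. Set $f_i=0$ on the boundary of $\Delta_m$. Then
\[
\max_\pi\sum_{|\gamma|=n}\sum_i\big|\p_\pi(N_n=\gamma,X_n=i)-n^{1-m}f_i(\gamma/n)\big|=n^{-\min\{1,\rho,\kappa_*\}+o(1)}.
\]
\end{cor}

Theorems \ref{dens}, \ref{llt} and \ref{opt} are proved in Sections 2, 3 and 4. Theorem \ref{bdry} and Corollary \ref{tv} are proved in Section 5.

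\section{Proof of Theorem \ref{dens}}

Let $(\eta_s)_{s\in\mathbb R}$ be the stationary Markov process with generator $G$, and put
\[
\xi_t=\eta_{\log t},\qquad L_t=\int_0^te_{\xi_s}\,ds\qquad(t>0).
\]
Thus $\xi$ jumps with rates $G/t$. The law of $(L_t/t,\xi_t)$ does not depend on $t$, and $L_t$ has positive coordinates a.s. This law is the weak limit of $(Z_n,X_n)$. That fact is known \cite{BC}, and it follows again from Proposition \ref{mom}, whose proof does not use the lemmas of this section.

A \emph{path} started at time $a>0$ consists of a word $w=(w_0,\dots,w_r)$ with $G(w_{l-1},w_l)>0$, and sojourn lengths $\tau_0,\dots,\tau_r>0$. Put $t_0=a$ and $t_{l+1}=t_l+\tau_l$. Given $\xi_a=w_0$, the density of the path in its jump times $t_1,\dots,t_r$ is
\[
W_a=\prod_{l=1}^r\frac{G(w_{l-1},w_l)}{t_l}\prod_{l=0}^r\Big(\frac{t_l}{t_{l+1}}\Big)^{g_{w_l}}.
\]
This is a monomial in the $t_l$, with real exponents of modulus at most $\bar g=1+\max_ig_i$. So two paths with the same word and starting time satisfy
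\begin{equation}\label{ratio}
|\log(W_a'/W_a)|\le\bar g\sum_{l=1}^{r+1}|\log(t'_l/t_l)|.
\end{equation}

Let $r_k$ be the number of occurrences of $k$ in $w$. For $y\in(0,\infty)^m$, consider the paths from $j$ to $i$ which spend total time $y_k$ in each state $k$. Let $d\tau$ be Lebesgue measure in all sojourn lengths except the last one in each state. Substituting $\tau_l=y_{w_l}u_l$, we define
\begin{equation}\label{h}
h_a(j,i;y)=\sum_w\int W_a\,d\tau=\sum_w\prod_ky_k^{r_k-1}\int W_a\,du .
\end{equation}
Here $w$ runs over the words from $j$ to $i$ containing every letter, and $u$ runs over a product of simplices of volume $\prod_k1/(r_k-1)!$. In these variables
\begin{equation}\label{U}
t_l=a+\sum_ky_kU_{kl},\qquad0\le U_{kl}\le\min\{1,t_l/y_k\},
\end{equation}
where $U_{kl}$ depends only on $w$ and $u$. Locally uniformly on $\{y\in\mathbb C^m:\re y_k>0\text{ for all }k\}$, the weight is bounded by a constant to the power $r+1$. Hence the series converges and is holomorphic there. For real $y$ it is positive, by irreducibility.

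Given $\xi_a=j$, and on the event that all states are visited during $[a,T]$, the pair $(L_T-L_a,\xi_T)$ has density $h_a(j,i;y)$ on $\{|y|=T-a\}$. The probability measure $Q_y=W_a\,d\tau/h_a(j,i;y)$ is the corresponding conditional law of the path. We also write $Q_y$ for its expectation.

By the Markov property, on the set $\{y_*>a\}$ the pair $(L_{|y|},\xi_{|y|})$ has density
\begin{equation}\label{p}
p_i(y)=\E\,h_a(\xi_a,i;y-L_a).
\end{equation}
This function is continuous, so it does not depend on the choice of $a<y_*$. It is therefore positive and real-analytic on $(0,\infty)^m$. By scaling, it is homogeneous of degree $1-m$. We let $f_i$ be its restriction to the interior of $\Delta_m$. In the same way, if $0<b-a<y_*$,
\begin{equation}\label{CK}
h_a(j,i;y)=\E\big[h_b(\xi_b,i;y-(L_b-L_a))\mid\xi_a=j\big].
\end{equation}
Letting $a\downarrow0$ with $b<y_*$ fixed, the ergodicity of $\eta$ gives, for every $j$,
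\begin{equation}\label{limit}
p_i(y)=\lim_{a\downarrow0}h_a(j,i;y).
\end{equation}

It remains to prove the doubling inequality. We first show that conditioning on the occupation times never forces many jumps on one time scale. For $s>0$, define
\[
S(s)=\sum_{1\le l\le r+1,\ t_l\ge s}\sqrt{s/t_l}.
\]

\begin{lem}\label{window}
For each $\beta>0$ there is $C_\beta$ such that $Q_y[e^{\beta S(s)}]\le C_\beta$ for all $a,s,j,i,y$.
\end{lem}

\begin{proof}
Let $J(s)$ be the number of jumps in the open interval $(s,2s)$. Then
\[
S(s)\le1+\sum_{n\ge-1}2^{-n/4}J(2^{n/2}s).
\]
By Jensen's inequality it suffices to bound the exponential moments of $J(s)$. We may assume $a\le s<T$, where $T=a+|y|$.

Put $s'=\min\{2s,T\}$. Condition the process $\xi$ on its path outside $(s,s')$ and on $\ell=L_{s'}-L_s$, and let $B$ be the support of $\ell$. The word traversed during $[s,s']$ has prescribed ends and letter set $B$, and its conditional probability is proportional to $\int W_s\,d\tau$. All times involved lie in $[s,2s]$, and $r=\sum_{k\in B}(r_k-1)+|B|-1$. So, after multiplication by $s^{|B|-1}$, this integral lies between $c^{r+1}$ and $C^{r+1}$ times
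\[
\prod_{k\in B}\frac{(\ell_k/s)^{r_k-1}}{(r_k-1)!}.
\]

Let $M$ be the maximum of $\prod_{k\in B}(\ell_k/s)^{r_k-1}$ over the admissible words. As $\ell_k\le s$, it is attained at a word whose vector $(r_k)$ is minimal. A subset of $\mathbb Z_+^m$ has finitely many minimal elements (Dickson's lemma), so the length of this word is bounded in terms of $G$. The sum of the weights is thus at least $cM$. The sum weighted by $e^{\beta r}$ is at most
\[
M\sum_w\frac{(Ce^\beta)^{r+1}}{\prod_{k\in B}(r_k-1)!}\le C_\beta M.
\]
So the conditional expectation of $e^{\beta J(s)}$ is bounded.

Averaging gives the bound under $Q_y$ for almost every $y$ with $|y|=T-a$. For fixed $(w,u)$, the count $J(s)$ is lower semicontinuous in $y$. Fatou's lemma and the continuity of $h_a$ extend the bound to all $y$.
\end{proof}

\begin{lem}\label{harnack}
There is $K=K(G)$ such that, for all $a,j,i,k$ and $y$,
\[
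y_k\partial_k\log h_a(j,i;y)\ge-K,\qquad|y_k\partial_k\log p_i(y)|\le mK.
\]
\end{lem}

\begin{proof}
Lengthen the last sojourn in $k$ by $\delta y_k$. This map is injective and preserves $d\tau$. It moves only times $t_l\ge y_k$, each by $\delta y_k$. By (\ref{ratio}), Jensen's inequality and Lemma \ref{window},
\[
\frac{h_a(j,i;y+\delta y_ke_k)}{h_a(j,i;y)}\ge Q_y[e^{-\bar g\delta S(y_k)}]\ge e^{-K\delta}.
\]
This proves the first bound. With (\ref{p}) it gives $\partial_kp_i\ge-Kp_i/(y_k-a)$. Letting $a\downarrow0$, we obtain $y_k\partial_k\log p_i\ge-K$ for every $k$. By homogeneity these $m$ quantities sum to $1-m$, so each is at most $(m-1)K$.
\end{proof}

The second bound completes the proof of Theorem \ref{dens}. We record three consequences for later use.

\begin{lem}\label{three}
Suppose $y_*\ge8a$. Then
\begin{enumerate}
\item[(1)] $h_a(j,i;y)\asymp p_i(y)$;
\item[(2)] $|h_a(j,i;y+z)|\le Cp_i(y)$ for all $z\in\mathbb C^m$ with $\max_k|z_k|\le2a$;
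\item[(3)] $Q_y[r_k^2]\le Cy_k/a$ for every $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{harnack}, $h_b(j,i;y')\le Ch_b(j,i;y'')$ whenever $y'\le y''\le8y'$. Hence (\ref{p}) gives $p_i(2y)\ge c\,h_a(j,i;y)$. Next use (\ref{CK}) with $b=2a$, noting that $e^{G\log2}$ has positive entries, and then use (\ref{p}) with $2a$ in place of $a$. This gives
\[
h_a(j,i;y)\ge c\max_{j'}h_{2a}(j',i;y/2)\ge c'p_i(y/2).
\]
Finally, $p_i(2y)$ and $p_i(y/2)$ are constant multiples of $p_i(y)$.

(2) Put $y'=y+2a\one$, and compare the integrands in (\ref{h}) at $y+z$ and at $y'$, with $(w,u)$ fixed. We have $|y_k+z_k|\le y'_k$. By (\ref{U}),
\[
|t_l(y+z)-t_l(y')|\le4a\sum_kU_{kl}\le\min\{4ma,\ t_l(y')/2\}.
\]
Therefore $|h_a(j,i;y+z)|\le h_a(j,i;y')\,Q_{y'}[e^{8m\bar gS(a)}]\le Cp_i(y)$.

(3) Let $\delta=\sqrt{a/y_k}$, and replace $y_k$ by $(1+\delta)y_k$ with $(w,u)$ fixed. By (\ref{U}), $t_l$ increases by at most $\delta\min\{y_k,t_l\}\le\sqrt{at_l}$. By (1), Lemma \ref{harnack} and (\ref{ratio}),
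\[
C\ge\frac{h_a(j,i;y+\delta y_ke_k)}{h_a(j,i;y)}\ge Q_y\big[(1+\delta)^{r_k-1}e^{-\bar gS(a)}\big].
\]
The Cauchy--Schwarz inequality and Lemma \ref{window} give $Q_y[(1+\delta)^{(r_k-1)/2}]\le C$. Hence $Q_y[r_k^2]\le C/\delta^2$.
\end{proof}

\section{Proof of Theorem \ref{llt}}

We cut the path at a time comparable to $\gamma_*$. The part before the cut is treated by moments, and the part after it by comparison with $h_a$. Write
\[
q_i^\pi(\gamma)=\p_\pi(N_{|\gamma|}=\gamma,\ X_{|\gamma|}=i).
\]
The denominator in (\ref{main}) is $p_i(\gamma)$. By linearity, we allow $\pi$ to be any complex row vector when this is convenient.

Let $E_j$ be the matrix whose only nonzero entry is a $1$ at $(j,j)$. For a row vector $v$ and $\sigma\in\mathbb C$, define row vectors $c_\alpha=c_\alpha(\sigma;v)$, $\alpha\in\mathbb Z_+^m$, by
\begin{equation}\label{c}
c_0=v,\qquad c_\alpha\big((\sigma+|\alpha|)I-G\big)=\sum_jc_{\alpha-e_j}E_j\quad(\alpha\ne0).
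\end{equation}
Terms with a negative index are zero. These vectors are rational in $\sigma$, and regular on $\{\re\sigma\ge-1\}$ except for a possible simple pole at $-1$.

Let $M_\alpha=\E[L_1^\alpha e_{\xi_1}]$. Differentiating $t^{|\alpha|}M_\alpha=\E[L_t^\alpha e_{\xi_t}]$ at $t=1$ shows that
\[
M_\alpha=\alpha!\,c_\alpha(0;\nu).
\]
This is the moment formula of \cite{DS} in recursive form; see also \cite{Herbach}.

For the chain we use rising factorials $N^{\uparrow\alpha}=\prod_kN_k(N_k+1)\cdots(N_k+\alpha_k-1)$, and put $A^\pi_\alpha(n)=\E_\pi[N_n^{\uparrow\alpha}e_{X_n}]$. Since $(N+e_j)^{\uparrow\alpha}=N^{\uparrow\alpha}+\alpha_j(N+e_j)^{\uparrow(\alpha-e_j)}$,
\begin{equation}\label{A}
A_\alpha(n)=A_\alpha(n-1)P_n+\sum_j\alpha_jA_{\alpha-e_j}(n)E_j .
\end{equation}
Let $\Gamma_\sigma(n)=\Gamma(n+1+\sigma)/\Gamma(n+1)$. For $n>n_0$ and any row vector $v$,
\begin{equation}\label{Gam}
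\Gamma_\sigma(n)v-\Gamma_\sigma(n-1)vP_n=\Gamma_{\sigma-1}(n)\,v(\sigma I-G).
\end{equation}
So $\alpha!\,\Gamma_{\sigma+|\alpha|}(n)c_\alpha(\sigma;v)$ solves (\ref{A}) for $\alpha\ne0$ and $n>n_0$.

\begin{lem}\label{res}
Let $\pi$ lie in the generalized left eigenspace of an eigenvalue $\lambda$, and fix $\alpha$. If $\re\lambda<-1$, then $A_\alpha^\pi(n)=O(n^{|\alpha|-1})$. Otherwise,
\[
A^\pi_\alpha(n)=\alpha!\operatorname*{Res}_{\sigma=\lambda}\Big[\frac{\Gamma_{\sigma+|\alpha|}(n)}{\Gamma_\sigma(n_0)}\,c_\alpha\big(\sigma;\pi(\sigma I-G)^{-1}\big)\Big]+O(n^{|\alpha|-1}).
\]
\end{lem}

\begin{proof}
The matrices $P_n$ do not increase the norm $|\cdot|$ of row vectors. By induction on $|\alpha|$, a solution of (\ref{A}) with $\sum_n|A_0(n)|<\infty$ therefore has $A_\alpha(n)=O(n^{|\alpha|-1})$ for $\alpha\neq0$. If $\re\lambda<-1$, then $A_0^\pi(n)=\pi P_1\cdots P_n=O(n^{-1-\delta})$ for some $\delta>0$. This gives the first claim.

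If $\re\lambda\ge-1$, the displayed residue terms solve (\ref{A}) for $n>n_0$. This includes $\alpha=0$, because the right side of (\ref{Gam}) is then $\Gamma_{\sigma-1}(n)\pi$, which is regular at $\lambda$. For $\alpha=0$ and $n=n_0$ the residue is $\pi$. The difference from $A^\pi$ thus solves (\ref{A}) and vanishes for $\alpha=0$, and the second claim follows.
\end{proof}

For $\lambda=0$ and $\pi=\nu$, the residue term is $\Gamma_{|\alpha|}(n)M_\alpha$. For $\lambda\ne0$ the pole has order at most $d^*(\lambda)$. Also, $\Gamma_\sigma(n)=n^\sigma(1+O(1/n))$ locally uniformly in $\sigma$. Decomposing a probability vector $\pi$ along the generalized eigenspaces, we obtain for each fixed $\alpha$, uniformly in $\pi$,
\begin{equation}\label{fixed}
A_\alpha^\pi(n)=\Gamma_{|\alpha|}(n)\big(M_\alpha+O(\eps(n))\big).
\end{equation}
We need to control the dependence on $\alpha$.

\begin{prop}\label{mom}
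For all $\alpha$, all $n\ge n_0$ and all initial distributions $\pi$,
\[
\big|\E_\pi[Z_n^\alpha e_{X_n}]-M_\alpha\big|\le C(1+|\alpha|)^2\eps(n).
\]
\end{prop}

\begin{proof}
Let $D_l(n)=\max_{|\alpha|=l}|A^\pi_\alpha(n)/\Gamma_l(n)-M_\alpha|$, which is at most $2$. Both $A^\pi_\alpha(n)$ and $\Gamma_{|\alpha|}(n)M_\alpha$ solve (\ref{A}). So for $n>n_0$ and $l\ge1$,
\[
D_l(n)\le\frac n{n+l}D_l(n-1)+\frac l{n+l}D_{l-1}(n).
\]
By (\ref{fixed}), we can choose a nondecreasing function $\Lambda(n)=Cn\eps(n)$ such that $\Lambda(n_0)\ge n_0+1$ and both $D_0(n)$ and $D_1(n)$ are at most $\Lambda(n)/(n+1)$. Induction on $l$ and $n$ gives $D_l(n)\le l\Lambda(n)/(n+1)$ for all $l\ge1$, because
\[
\frac n{n+l}\cdot\frac ln+\frac l{n+l}\cdot\frac{l-1}{n+1}=\frac l{n+1}.
\]
Finally, comparing the two products factor by factor, $|N_n^{\uparrow\alpha}/\Gamma_l(n)-Z_n^\alpha|\le l^2/n$ when $|\alpha|=l$.
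\end{proof}

We turn to the part after the cut. For integers $a$ and $y\ge\one$, with $n=a+|y|$, let
\[
\hat h_a(j,i;y)=\p(N_n-N_a=y,\ X_n=i\mid X_{a+1}=j).
\]

\begin{lem}\label{lattice}
There is $a_0\ge n_0$ such that, for $a\ge a_0$ and $y_*\ge8a$,
\[
\hat h_a(j,i;y)=h_a(j,i;y)\big(1+O(1/a)\big).
\]
Also, $q_i^\pi(\gamma)\le Cp_i(\gamma)$ for all $\gamma\ge\one$ and all initial distributions $\pi$.
\end{lem}

\begin{proof}
A trajectory of the chain is a path with integer sojourn lengths, with $X_t=w_l$ for $t_l<t\le t_{l+1}$. For $a$ large, its conditional probability is
\begin{equation}\label{disc}
\prod_{l=1}^r\frac{G(w_{l-1},w_l)}{t_l+1}\prod_{l=0}^r\ \prod_{t=t_l+2}^{t_{l+1}}\Big(1-\frac{g_{w_l}}t\Big)=W_a\exp\Big(O\Big(\sum_{l=0}^r\frac1{t_l}\Big)\Big).
\end{equation}
For each state $k$, take as coordinates the $r_k-1$ proper partial sums of the sojourn lengths in $k$. To each integer path attach the half-open unit cube having it as lower corner. These cubes are disjoint and lie in the domain of integration in (\ref{h}). Their union $H$ contains all paths with $\min_l\tau_l\ge1$. On each cube, $t_l$ varies by at most $m$. With $S=S(a)$, it follows from (\ref{ratio}), (\ref{disc}) and Lemma \ref{window} that
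\begin{equation}\label{round}
\frac{\hat h_a(j,i;y)}{h_a(j,i;y)}=Q_y\big[e^{O((1+S)/a)};H\big]=Q_y(H)+O(1/a).
\end{equation}

To bound $Q_y(H)$ from below, define
\[
\Xi=\frac{S^2}a+\sum_k\Big(\frac{r_kS}{\sqrt{ay_k}}+\frac{r_k^2}{y_k}\Big).
\]
Lemmas \ref{window} and \ref{three}(3) give $Q_y[\Xi]\le C/a$. On $\{\Xi\le1/2\}$ we have $r_k\le y_k/2$, and we replace each sojourn length $\tau_l$ in state $k$ by $1+(1-r_k/y_k)\tau_l$. This map is injective, preserves $y$, and takes values in $H$. Its Jacobian is $\prod_k(1-r_k/y_k)^{r_k-1}\ge1-\Xi$.

The new times are $t_l'=t_l+l-\sum_kr_kU_{kl}$. We have $U_{kl}\le\sqrt{t_l/y_k}$ by (\ref{U}), and
\[
\sum_l\frac l{t_l}\le\sum_{l,l'\ge1}\frac1{\sqrt{t_lt_{l'}}}=\frac{S^2}a .
\]
Hence $\sum_l|t_l'/t_l-1|\le\Xi$. By (\ref{ratio}),
\[
Q_y(H)\ge Q_y\big[(1-\Xi)e^{-2\bar g\Xi};\ \Xi\le1/2\big]\ge1-C/a .
\]
This proves the first assertion.

For the second, regard $X_1,\dots,X_n$ as an integer path started at $a=1$, with $X_t=w_l$ for $t_l\le t<t_{l+1}$. Its probability given $X_1$ is at most $W_1\exp(C\sum_l1/t_l)$; the finitely many steps with $P_t=I$ only affect $C$. The rounding used for (\ref{round}) and Lemma \ref{window} give $q_i^\pi(\gamma)\le C\max_jh_1(j,i;\gamma)$. By Lemmas \ref{harnack} and \ref{three}(1), we have $h_1(j,i;\gamma)\le Ch_1(j,i;8\gamma)\le C'p_i(\gamma)$.
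\end{proof}

\begin{proof}[Proof of Theorem \ref{llt}]
If $\gamma_*<9a_0$, use the second assertion of Lemma \ref{lattice}. Otherwise let $a=\lfloor\gamma_*/9\rfloor$, and define
\[
F(x,j)=h_a(j,i;\gamma-ax)/p_i(\gamma).
\]
By the Markov property and Lemma \ref{lattice},
\[
\frac{q_i^\pi(\gamma)}{p_i(\gamma)}=\frac{\E_\pi\hat h_a(X_{a+1},i;\gamma-N_a)}{p_i(\gamma)}=\big(1+O(1/a)\big)\,\E_\pi F(Z_a,X_{a+1}).
\]
By Lemma \ref{three}(2), $F(\cdot,j)$ is holomorphic and bounded by $C$ on the polydisc $\{\max_k|x_k|\le2\}$. Replacing $X_{a+1}$ by $X_a$ thus costs $O(1/a)$, and the Taylor coefficients of $F$ are $O(2^{-|\alpha|})$. Summing Proposition \ref{mom} against them gives
\[
\E_\pi F(Z_a,X_a)=\E F(L_1,\xi_1)+O(\eps(a)).
\]
By scaling and (\ref{p}), $\E F(L_1,\xi_1)=1$. Since $\eps(a)\le C\eps(\gamma_*)$, the theorem follows.
\end{proof}

For perturbed kernels we use \cite[Theorem 2.9]{BC}. It implies that if $n(P_n-I)\to G$, with $G$ irreducible, then $(Z_n,X_n)$ has the same weak limit as above.

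\begin{prop}\label{perturb}
For any stochastic matrices with $n(P_n-I)\to G$, we have $n^{m-1}q_i^\pi(\gamma)\to f_i(x)$ whenever $|\gamma|=n\to\infty$ and $\gamma/n$ tends to an interior point $x$.
\end{prop}

\begin{proof}
Fix $0<s<x_*$, and let $a=\lfloor sn\rfloor$. Suppose $y_n/n\to y$ with $y_*>0$. In $n^{m-1}\hat h_a(j,i;y_n)$, each word with distinct consecutive letters contributes a Riemann sum. This sum tends to the corresponding term of $h_s(j,i;y)$, or to zero if the word uses a zero entry of $G$. For large $n$ it is bounded by $C_s^{r+1}/\prod_k(r_k-1)!$. By dominated convergence, $n^{m-1}\hat h_a(j,i;y_n)\to h_s(j,i;y)$. The weak convergence of $(Z_a,X_{a+1})$ now gives $n^{m-1}q_i^\pi(\gamma)\to\E\,h_s(\xi_s,i;x-L_s)=f_i(x)$.
\end{proof}

\section{Proof of Theorem \ref{opt}}

The bound $\cE\le C\eps$ is Theorem \ref{llt}. As $\cE$ is nonincreasing, we need the lower bounds only for large $k$. The first one comes from the discretization of time.

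\begin{lem}\label{oneoverk}
For every irreducible $G$, we have $\cE(k)\ge c/k$.
\end{lem}

\begin{proof}
For a row vector function $u$, put
\[
\mathcal D_iu(y)=u_i(y+e_i)-u_i(y)-\frac{(u(y)G)_i}{|y|+1}.
\]
Then $\mathcal D_iq^\pi(\gamma)=0$ for $|\gamma|\ge n_0$. The forward equation of the process $(L_t,\xi_t)$ is $|y|\partial_ip_i=(pG)_i$. By Taylor's formula and homogeneity, locally uniformly in $y$,
\[
\mathcal D_ip(ky)=k^{-1-m}\big(\omega_i(y)+O(1/k)\big),\qquad\omega_i=\frac{\partial_i(|y|^2\partial_ip_i)}{2|y|^2}.
\]

Suppose every $\omega_i$ vanishes identically. Then $p_i=a_i+b_i/|y|$, where $a_i$ and $b_i$ do not depend on $y_i$ and are homogeneous of degrees $1-m$ and $2-m$. Since $f_i$ is integrable near the vertex $e_i$, we must have $a_i=0$. Then $(pG)_i=|y|\partial_ip_i=-p_i$. Summing over $i$ gives $\sum_ip_i=0$, which is false.

So there are $i$ and a smooth $\phi$, compactly supported in $\{y_*>2\}$, with $\int\phi\,\omega_i\ne0$. Consequently
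\[
\sum_\gamma\phi(\gamma/k)\,\mathcal D_i(p-q^\pi)(\gamma)=k^{-1}\Big(\int\phi\,\omega_i+o(1)\Big).
\]
After summation by parts, the left side has $O(k^m)$ terms, each of size $O(k^{-1}k^{1-m}\cE(k))$. The lemma follows.
\end{proof}

The other terms of $\eps$ come from the memory of the initial state. The difficulty is that this memory might be carried entirely by the boundary of the simplex. We exclude this by finding a moment, divisible by every coordinate, which detects it. The next lemma holds for any irreducible generator, including the trivial one on a single state.

\begin{lem}\label{indep}
Let $u\in\mathbb C^m$. If $\sum_ju_jc_{\alpha-e_j}(0;\nu)=0$ for all $\alpha\ge\one$, then $u=0$.
\end{lem}

\begin{proof}
The case of one state is clear. Otherwise, we may take $u$ real. The hypothesis says that $\E[u\cdot\nabla F(L_1);\xi_1=i]=0$ for every $i$ and every polynomial $F$ divisible by $x_1\cdots x_m$. The choice $F=x_1\cdots x_m(\sum_jx_j-1)$ gives $\sum_ju_j=0$. By polynomial approximation in $C^1$, the identity extends to smooth $F$ compactly supported in $(0,\infty)^m$. Hence each $f_i$ is constant along segments parallel to $u$.

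Suppose $u_k\ne0$. These segments cross the face $\{x_k=0\}$ transversally, and $f_k$ is positive and continuous. So $\p(L_1(k)<t,\ \xi_1=k)\ge ct$ for small $t$. However, this event requires both $L_{1-t}(k)<t$ and a jump during $(1-t,1]$. By the Markov property its probability is $o(t)$, a contradiction.
\end{proof}

\begin{prop}\label{visible}
Let $G\in\G$ and $vG=\lambda v$, where $v\ne0$, $-1\le\re\lambda<0$ and $\lambda\ne-1$. Then $c_\alpha(\lambda;v)\ne0$ for some $\alpha\ge\one$.
\end{prop}

\begin{proof}
Write $c_\alpha=c_\alpha(\lambda;v)$, and suppose that $c_\alpha=0$ for all $\alpha\ge\one$.

\emph{Step 1: a recursion in one direction.} Fix a state $k$, and let $B=\Sigma\setminus\{k\}$. Fix $b\in\{0,1\}$, where $b=1$ is allowed only if $v_k=0$; in that case $c_{ne_k}=0$ for $n\ge1$. Fix also a large integer $\ell_0$, and let $\beta\in\mathbb Z_+^B$ range over $b\le|\beta|\le\ell_0$. Let $\sx_{n,\beta}$ be the $k$th entry of $c_{\beta+ne_k}$, and let $\sy_{n,\beta}$ be the vector of its other entries. With $s=n+\lambda$, relation (\ref{c}) and the equation $vG=\lambda v$ give
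\begin{align}
\sy_{n,\beta}\big((s+|\beta|)I-G_B\big)-\sum_{j\in B}\sy_{n,\beta-e_j}E_j&=\sx_{n,\beta}\,G(k,B)&&(n\ge b),\label{ya}\\
\sx_{n,\beta}(s+|\beta|+g_k)-\sy_{n,\beta}\,G(B,k)&=\sx_{n-1,\beta}&&(n\ge1).\label{xb}
\end{align}
Here $G(k,B)$ is a row, $G(B,k)$ is a column, and terms with an index out of range are zero.

The system (\ref{ya}) is triangular in $|\beta|$. Collecting the entries into row vectors $\sx_n$ and $\sy_n$, we can therefore write
\[
\sy_n=\sx_nT(s),\qquad\sx_{n-1}=\sx_nR(s).
\]
The matrices $T$ and $R$ are rational in $s$. They have poles only where $s+l$ is an eigenvalue of $G_B$ for some integer $l\ge b$. If $e$ is the coordinate column of an index with $|\beta|=b$, the Schur complement formula gives
\begin{equation}\label{schur}
R(s)e=\chi(s+b)\,e,\qquad\chi(s)=\frac{\det(sI-G)}{\det(sI-G_B)}.
\end{equation}

Let $\cM$ be the space of rational column vectors $\ell(s)$ such that $\sx_n\ell(n+\lambda)=0$ for all large $n$. It is a vector space over $\mathbb C(s)$, and it is stable under $\ell(s)\mapsto R(s)\ell(s-1)$. Let $V_\sigma$ be the set of values at $\sigma$ of those elements of $\cM$ which are regular at $\sigma$. Then
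\begin{equation}\label{shift}
R(\sigma+1)V_\sigma\subset V_{\sigma+1}\quad\text{whenever $R$ is regular at $\sigma+1$.}
\end{equation}
By Cramer's rule, for all but finitely many $\sigma$, the space $V_\sigma$ is spanned by the values of a fixed basis of $\cM$. Hence $\sx_n$ annihilates $V_{n+\lambda}$ for large $n$. Likewise, a constant vector outside $\cM$ lies in $V_\sigma$ for only finitely many $\sigma$.

Let $\mathcal K$ be the set of states $k$ for which $\lambda$ is an eigenvalue of $G_{\Sigma\setminus\{k\}}$.

\emph{Step 2: the case $\mathcal K=\emptyset$.} Take any $k$, and $b=0$. Then $T$ and $R$ are regular at $n+\lambda$ for every $n\ge0$. By (\ref{shift}) and downward induction, $\sx_n$ annihilates $V_{n+\lambda}$ for every $n\ge0$. Each entry of $c_{\beta+ne_k}$ is the product of $\sx_n$ with a column of $I$ or of $T(n+\lambda)$. So if $c_{\beta+ne_k}$ vanishes for all large $n$, then these columns lie in $\cM$, and it vanishes for all $n\ge0$. Applying this for $k=1,\dots,m$ in turn removes the restrictions $\alpha_k\ge1$ one at a time. We reach $v=c_0=0$, a contradiction.

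\emph{Step 3: the choice of $k$ when $\mathcal K\ne\emptyset$.} If some $k\in\mathcal K$ has $v_k\ne0$, take this $k$ and $b=0$. Otherwise $\mathcal K=\{k:v_k=0\}$, since $v_k=0$ always implies $k\in\mathcal K$. The inverse of $(1+\lambda)I-G$ cannot be block triangular, as $G$ is irreducible. So there are $j\notin\mathcal K$ and $k\in\mathcal K$ with
\[
c_{e_j}(k)=v_j\big((1+\lambda)I-G\big)^{-1}(j,k)\ne0 .
\]
Take this $k$ and $b=1$.

In both cases there is a coordinate column $e$ with $|\beta|=b$ and $\sx_0e\ne0$. By (\ref{schur}), $\sx_ne\ne0$ for all $n$. Thus $e\notin\cM$.

\emph{Step 4: the pole at the Perron root.} Let $\kappa=\kappa(B)$. Every eigenvalue of $G_B$ other than $-\kappa$ has real part less than $-\kappa$. Since $\lambda$ is an eigenvalue of $G_B$, our assumptions on $\lambda$ force $\kappa<1$. Put $\sigma_0=-\kappa-b$. For $n\ge1$, the matrix $R$ is regular at $\sigma_0+n$, and $\chi(n-\kappa)\ne0$. If $e$ were in $V_{\sigma_0}$, then (\ref{schur}) and (\ref{shift}) would place it in every $V_{\sigma_0+n}$, which is impossible. So some row vector $\sx^*$ annihilates $V_{\sigma_0}$ and has $\sx^*e\ne0$.

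The matrix $G_B$ is irreducible, so $-\kappa$ is a simple eigenvalue. It has positive left and right eigenvectors $\varphi$ and $\psi$ with $\varphi\psi=1$. Thus $T$ has a simple pole at $\sigma_0$, and we set
\[
\sy^*=\lim_{s\to\sigma_0}(s-\sigma_0)\,\sx^*T(s).
\]
The columns of $T$ with $\beta\ge\one$ lie in $\cM$ by our supposition. Hence $\sy^*_\beta=0$ for all $\beta\ge\one$ in the range.

On the other hand, $\sy^*$ solves (\ref{ya}) at $s=\sigma_0$ with zero right side. For $|\beta|=b$ we have $\sy^*_\beta=u_\beta\varphi$, where $u_\beta=\sx^*_\beta\,G(k,B)\psi$. These numbers are not all zero. Let $D=\operatorname{diag}(\psi)$. Then $\tilde G=D^{-1}(G_B+\kappa I)D$ is an irreducible generator on $B$, with stationary distribution $\varphi D$. Let $\tilde c_\beta$ denote the vectors $c_\beta(0;\varphi D)$ formed with $\tilde G$. Solving the triangular system gives
\[
\sy^*_\beta D=\sum_{|\beta'|=b}u_{\beta'}\,\tilde c_{\beta-\beta'}.
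\]

If $b=0$, the right side is nonzero at $\beta=\one$, because moments are positive. If $b=1$, it is nonzero for some $\beta\ge\one$ by Lemma \ref{indep}. Finitely many indices suffice in that lemma, since they define linear conditions on a finite-dimensional space. So we may take $\ell_0$ large enough, in terms of $\tilde G$ alone, to include such a $\beta$. In both cases we have a contradiction.
\end{proof}

We also need a bound on lattice sums of $p_i$. The cells $\{y:|y|=n,\ \max_k|y_k-\gamma_k|<1/2\}$, for $\gamma\ge\one$ with $|\gamma|=n$, are disjoint and have the same volume. On each of them $p_i(y)\asymp p_i(\gamma)$, by Lemma \ref{harnack}. Therefore
\begin{equation}\label{cells}
\sum_{|\gamma|=n,\ 1\le\gamma_*\le k}\ \sum_ip_i(\gamma)\le C\,\p\big((L_1)_*\le2k/n\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{opt}]
By Lemma \ref{oneoverk}, we may assume that $n\eps(n)\to\infty$. Choose an eigenvalue $\lambda$ whose term dominates $\eps$. Choose $\pi$ in its generalized left eigenspace such that $\pi(\sigma I-G)^{-1}$ has a pole of order $d(\lambda)$ at $\lambda$. The leading Laurent coefficient $v$ is a left eigenvector, and $\sum_j\pi_j=0$.

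Consider the function $c_\alpha(\sigma;\pi(\sigma I-G)^{-1})$ for $\alpha\ne0$. If $\lambda\ne-1$, its coefficient of $(\sigma-\lambda)^{-d^*(\lambda)}$ is $c_\alpha(\lambda;v)$. If $\lambda=-1$, the residue of $((\sigma+1)I-G)^{-1}$ is the matrix with all rows equal to $\nu$. By (\ref{c}), the coefficient is then $\sum_jv_jc_{\alpha-e_j}(0;\nu)$. By Proposition \ref{visible} or Lemma \ref{indep}, we can fix $\alpha\ge\one$ for which the coefficient is nonzero. Lemma \ref{res} then gives, for large $n$,
\[
|A^\pi_\alpha(n)|\ge c\,n^{|\alpha|}\eps(n).
\]

Since $\sum_j\pi_j=0$, we have $|q_i^\pi(\gamma)|\le|\pi|\,\cE(\gamma_*)p_i(\gamma)$ for $\gamma\ge\one$. Also $\gamma^{\uparrow\alpha}\le Cn^{|\alpha|-1}\gamma_*$ when $|\gamma|=n$, and $\gamma_*\cE(\gamma_*)\le Cn\eps(n)$ by Theorem \ref{llt}. Split the sum defining $A_\alpha^\pi(n)$ at $\gamma_*=\delta n$, and use (\ref{cells}). We obtain
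\[
c\,\eps(n)\le C\eps(n)\,\p\big((L_1)_*\le2\delta\big)+C\,\cE(\lceil\delta n\rceil).
\]
For a small fixed $\delta$, the first term on the right is at most half of the left side. Hence $\cE(\lceil\delta n\rceil)\ge c'\eps(n)$ for all large $n$, which proves the theorem.
\end{proof}

\section{Proofs of Theorem \ref{bdry} and Corollary \ref{tv}}

In this section $G\in\G$, so every $G_B$ is irreducible. Write $L_t(B)=\sum_{k\in B}L_t(k)$.

\begin{lem}\label{tail}
For nonempty proper $B\subset\Sigma$ and $t>0$, we have $\p(L_1(B^c)\le t)\le Ct^{\kappa(B)}$.
\end{lem}

\begin{proof}
Let $Y_l=\E[L_1(B)^le_{\xi_1}]$ and $E_B=\sum_{j\in B}E_j$. Differentiating as for $M_\alpha$ gives $Y_l=Y_{l-1}E_B(I-G/l)^{-1}$. Let $\psi$ be the positive right Perron vector of $G_B$, extended by zero. Then
\[
E_B(I-G/l)^{-1}\psi\le\big(1-\kappa(B)/l+C/l^2\big)\psi,
\]
and so $Y_l\psi\le Cl^{-\kappa(B)}$. Hence $\E[L_1(B)^{l+1}]=Y_lE_B\one\le Cl^{-\kappa(B)}$. For $t\le1/2$, apply Markov's inequality with $l=\lfloor1/t\rfloor$. For larger $t$ the claim is trivial.
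\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}]
Relabel the states so that $x_1\ge\dots\ge x_m$, and put $B_k=\{1,\dots,k\}$ and $A=4m$. The set $\{y\in\Delta_m:x/A\le y\le Ax\}$ has volume of order $x_2\cdots x_m$, and $x_1\ge1/m$. By Lemma \ref{harnack}, it suffices to show that
\begin{equation}\label{box}
\p(x/A\le L_1\le Ax,\ \xi_1=i)\asymp x_i\prod_{k=1}^{m-1}(x_{k+1}/x_k)^{\kappa(B_k)}.
\end{equation}

For the upper bound, note that if $Ax_i<1/2$, the event requires a jump during $[1-Ax_i,1]$. So in all cases its probability is at most $Cx_i\,\p(L_{1/2}\le Ax)$. When $L_{1/2}\le Ax$, the time spent outside $B_k$ during $[x_{k+1}/2,x_k/2]$ is at most $mAx_{k+1}$, for each $k<m$. Whatever the state at time $x_{k+1}/2$, this has conditional probability at most
\[
\nu_*^{-1}\,\p\big(L_{x_k/2}(B_k^c)\le(mA+1)x_{k+1}\big)\le C(x_{k+1}/x_k)^{\kappa(B_k)},
\]
by scaling and Lemma \ref{tail}. The Markov property gives the upper bound in (\ref{box}).

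For the lower bound, let $T_k=x_k+\dots+x_m$, so that $x_k\le T_k\le mx_k$. Require that $\xi$ stay at $m$ during $[T_m/2,T_m]$, which has constant probability. For $k=m-1,\dots,1$, require the following during $[T_{k+1},T_k]$. In the first $x_{k+1}/4$ units of time, the process makes a single jump, from $k+1$ to $k$. It then remains in $B_k$, and it stays at $k$ for the last $x_k/2$ units.

For each $t_0>0$, all entries of $e^{tG_{B_k}}$ are of order $e^{-\kappa(B_k)t}$ on $t\ge t_0$. Hence stage $k$ has conditional probability at least $c(x_{k+1}/x_k)^{\kappa(B_k)}$. If $i\ne1$, modify the final $x_i/4$ units of time by requiring a single jump from $1$ to $i$. This costs a factor of order $x_i$. The resulting event is contained in the one in (\ref{box}), which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tv}]
Call the left side $d_n$. For $B=\Sigma\setminus\{j\}$, the right Perron vector of $G_B$ gives
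\[
\p_\pi(N_n(j)=0)\asymp\pi(B)\prod_{l=n_0+1}^n\big(1-\kappa(B)/l\big)\asymp\pi(B)\,n^{-\kappa(B)}.
\]
So the boundary terms contribute at most $Cn^{-\kappa_*}$, and at least $cn^{-\kappa_*}$ when $\pi=\nu$. By Theorem \ref{llt}, (\ref{cells}) and Lemma \ref{tail}, the other terms contribute at most
\[
C\sum_{1\le2^l\le n}\eps(2^l)(2^l/n)^{\kappa_*}\le n^{-\min\{1,\rho,\kappa_*\}+o(1)}.
\]

It remains to show $d_n\ge cn^{-\min\{1,\rho\}}$. Let $vG=\lambda v$ with $v\ne0$ and $\re\lambda=-\rho$, and write $vP_1\cdots P_n=a_nv$. Since $\sum_jv_j=0$, we have $\sum_{|\gamma|=n}\sum_i|q_i^v(\gamma)|\le|v|d_n$. Testing against $e_{X_n}$ and $Z_n$ gives
\[
|a_n|+\frac1n\Big|\sum_{k=1}^na_k\Big|\le Cd_n .
\]
If $\rho<1$, then $|a_n|\asymp n^{-\rho}$, and we are done. In general, $a_n=1$ for $n\le n_0$, and $na_n=(n+\lambda)a_{n-1}$ for $n>n_0$. Hence, for $n\ge n_0$,
\[
na_n-(1+\lambda)\sum_{k=1}^{n-1}a_k=1-\lambda(n_0-1).
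\]
The right side has real part at least $1$, and so $d_n\ge c/n$.
\end{proof}

\end{document}
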